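# The one-sided isomorphism theorem for arbitrary branching, commuting maps and Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffman–Rudolph and Jong characterized the one-sided Bernoulli shifts on finite alphabets by the tree very weak Bernoulli condition. We prove the isomorphism theorem for any finite number of commuting endomorphisms, relative to any ergodic factor. The branching may be finite, countable or continuous, and may vary from point to point. We deduce the isomorphism theorem for compact group extensions proposed by Jong. We also characterize the endomorphisms isomorphic to a given one-sided Markov shift, and classify all irreducible positive recurrent countable-state one-sided Markov shifts by an explicit graph.

## 1. Introduction

### 1.1. Previous results

Hoffman and Rudolph [HR] proved that a uniformly $p$-to-one endomorphism is isomorphic to the uniform one-sided Bernoulli shift if and only if it is *tree very weak Bernoulli* (tvwB). Jong [J, Theorem 2.4.1] extended this to endomorphisms whose preimages have one fixed finite probability vector. He also proved that, for a finite group $G$, any two tvwB $G$-extensions of a finite-alphabet Bernoulli shift are isomorphic as group extensions [J, Theorem 5.1.1]. He left open:

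* compact groups (Remark 5.2.3);
* commuting endomorphisms (Problem 1);
* non-homogeneous endomorphisms, in particular a criterion for isomorphism to a given Markov shift (Problem 2).

The introduction of [HR] anticipates a relative theory for bounded finite-to-one maps, without a statement or proof. I know of no published version.

Ashley, Marcus and Tuncel [AMT] classified one-sided Markov shifts with finitely many states. Rubshtein [Ru] classified the countable-state shifts in which every state has the same list of transition probabilities, and left the general countable case open.

### 1.2. Definitions

Probability spaces are standard and null sets are ignored. Write $\mathbb N=\{0,1,\dots\}$ and $Q_N=\{0,\dots,N-1\}^d$. We order $\mathbb Z^d$ coordinatewise, denote its unit vectors by $e_i$, and write $|\cdot|$ for the $\ell^1$ norm.

A *system* $\mathbf X=(X,\mathcal B,\mu,T)$ is a measure-preserving action $v\mapsto T^v$ of $\mathbb N^d$. Its natural extension is the stationary field $(X_v)_{v\in\mathbb Z^d}$ with $X_v\sim\mu$ and $T^wX_v=X_{v-w}$. For $d=1$ this is the Markov chain in which $X_{n+1}$ is a random preimage of $X_n$.

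Fix an ergodic system $\mathbf Z$ and a measurable family $\kappa=(\kappa_z)_{z\in Z}$ of probability measures on $[0,1]$. The *Bernoulli extension* $\mathbf Y=B(\mathbf Z,\kappa)$ consists of the points $(z,(u_w)_{w\in\mathbb N^d})$ where, given $z$, the $u_w$ are independent with laws $\kappa_{T^wz}$. The action is
$$T^v(z,(u_w)_w)=(T^vz,(u_{w+v})_w).$$
If $Z$ is a point and $\kappa=\rho$, this is the one-sided Bernoulli shift $B(\rho)$.

Let $\pi:\mathbf X\to\mathbf Z$ be a factor map. Put
$$Z_v=\pi X_v,\qquad P(x)=(\pi x,T^{e_1}x,\dots,T^{e_d}x),\qquad \mathcal O_v=\sigma(Z_w:w\in\mathbb Z^d)\vee\sigma(X_w:w\not\ge v).$$
A function on $X$ is *predictable* if it is a measurable function of $P$.

**Definition 1.** An *innovation* is a measurable $\xi:X\to[0,1]$ such that

* **(I1)** the conditional law of $\xi(X_0)$ given $\mathcal O_0$ is $\kappa_{Z_0}$;
* **(I2)** $P$ and $\xi$ generate $\mathcal B$.

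It is *generating* if $\Phi_\xi(x)=(\pi x,(\xi(T^wx))_w)$ is an isomorphism $\mathbf X\to\mathbf Y$.

The coordinate $u_0$ is a generating innovation of $\mathbf Y$.

**Definition 2.** $\mathbf X$ is *tvwB over* $(\mathbf Z,\kappa)$ if for every $k$, every measurable $f:X\to[0,1]^k$ and every $\varepsilon>0$, there are an integer $N$, innovations $\xi_s$, and measurable $[0,1]^k$-valued functions $h_s$, indexed by $s\in Q_N$, such that
$$\frac1{N^d}\sum_{s\in Q_N}\mathbb E\,\Big|f(X_s)-h_s\big(Z_s,(\xi_r(X_r))_{0\le r\le s}\big)\Big|<\varepsilon. \tag{1}$$

Suppose $d=1$, $Z$ is a point and $\kappa$ is finitely supported. Then $h=(h_s)$ is a tree name of height $N$, and the $\xi_s$ choose a weight-preserving tree automorphism for each $x=X_{-1}$. In the notation of [J], (1) says that $\int\bar t_N(\tau_x^f,h)\,d\mu(x)<\varepsilon$. The condition of [HR, J] implies this: take for $h$ the tree name of one good point.

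### 1.3. New results

**Theorem A.** *The following are equivalent.*

1. *$\mathbf X$ is isomorphic to $B(\mathbf Z,\kappa)$ over $\mathbf Z$.*
2. *$\mathbf X$ is tvwB over $(\mathbf Z,\kappa)$.*
3. *Innovations exist, and the generating ones form a dense $G_\delta$ among them in $L^1(\mu)$.*

The theorems of [HR, J] correspond to $d=1$, $Z$ a point and $\kappa$ finitely supported. Theorem A removes all three restrictions and makes no entropy assumption. For $d=2$ it characterizes the model in Jong's Problem 1.

For $d=1$, let $\mu_x$ be the conditional measure on $T^{-1}x$, and put $J(x)=\mu_{Tx}(\{x\})$. A *matching* is a process $(X_n,X'_n)_{-1\le n<N}$ with the following properties:

* $X_{-1}$ and $X'_{-1}$ are independent with law $\mu$;
* for $n\ge0$, given all earlier pairs, $X_n$ has law $\mu_{X_{n-1}}$ and $X'_n$ has law $\mu_{X'_{n-1}}$;
* $J(X_n)=J(X'_n)$ for $n\ge0$.

**Theorem B.** *Let $\rho$ be any probability measure on $[0,1]$. An endomorphism is isomorphic to $B(\rho)$ if and only if $T^{-1}\mathcal B$ has an independent complement with law $\rho$ and, for every measurable $f:X\to[0,1]^k$ and $\varepsilon>0$, some matching satisfies*
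$$\frac1N\sum_{n=0}^{N-1}\mathbb E|f(X_n)-f(X'_n)|<\varepsilon .$$

For atomless $\rho$ the constraint on $J$ is void. Theorem B then characterizes the stationary processes with atomless conditional laws that are causal and causally invertible stationary codings of an i.i.d. sequence. This is the invertible form of Wiener's representation problem; a trivial tail is known not to suffice [Ro].

Let $G$ be a compact metrizable group. A *cocycle* on $\mathbf Y$ is a family of measurable maps $\phi_v:Y\to G$ with $\phi_{v+w}=(\phi_v\circ T^w)\phi_w$. It defines a system $\mathbf Y_\phi$ on $Y\times G$, with Haar measure on $G$, by $T_\phi^v(y,g)=(T^vy,\phi_v(y)g)$.

**Theorem C.** *If $\mathbf Y_\phi$ and $\mathbf Y_\psi$ are tvwB over $(\mathbf Z,\kappa)$, they are isomorphic by a map $(y,g)\mapsto(\Phi y,b(y)g)$, where $\Phi$ is an automorphism of $\mathbf Y$ over $\mathbf Z$.*

For the last two theorems let $d=1$, and let $\mathbf X$ be ergodic and *countable-to-one*, meaning that the $\mu_x$ are purely atomic. Let $t_0$ be constant, and let $t_{n+1}(x)$ be the law of $(J,t_n)$ under $\mu_x$. The *type* $t=(t_n)_n$ records the weighted tree of preimages. The *label* of $x$ is $\ell(x)=(J(x),t(x))$. Let $m(x)$ be the number of atoms of $\mu_{Tx}$ with label $\ell(x)$. Put
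$$\mathcal M=\sigma(\ell\circ T^n:n\ge0),\qquad \mathcal K=\bigcap_n(\mathcal M\vee T^{-n}\mathcal B).$$
The *core* $\mathbf K$ is the factor given by $\mathcal K$. We will see that $m$ is a function on $K$. We identify it with the family of uniform measures on $\{1,\dots,m\}$, embedded in $[0,1]$ by $i\mapsto1/i$.

**Theorem D.** *Among ergodic countable-to-one endomorphisms that are tvwB over their pair $(\mathbf K,m)$, this pair is a complete isomorphism invariant.*

A *stochastic graph* $\mathcal G$ is a finite or countable directed multigraph with weights $p(e)>0$ that sum to one over the edges leaving each vertex. We always assume its random walk is irreducible and positive recurrent. The system $\mathbf X_{\mathcal G}$ consists of stationary paths $(\dots,E_{-1},E_0)$, and $T$ deletes the last edge. After time reversal, every ergodic countable-state one-sided Markov shift has this form.

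Write $e^-,e^+$ for the initial and terminal vertices of $e$. The type of a path depends only on its terminal vertex, and its label is $\ell(e)=(p(e),t(e^+))$ for its last edge $e$. For the walk started at $v$, let $\nu_v^n$ be the joint law of the first $n$ labels and the vertex reached at time $n$. Define an equivalence relation on vertices by
$$v\approx w\iff\|\nu_v^n-\nu_w^n\|_1\to0 .$$
The *reduced graph* $\overline{\mathcal G}$ has the classes as vertices. For one representative $v$ of each class and each edge $e$ leaving $v$, it has an edge $[v]\to[e^+]$ of weight $p(e)$. Lemma 8 shows that the representatives do not matter.

**Theorem E.** *Let $\mathcal G,\mathcal G'$ be stochastic graphs.*

1. *$\mathbf X_{\mathcal G}$ is tvwB over its pair $(\mathbf K,m)$, and its core is generated by the process $(\ell(E_n),[E_n^+])_{n\le0}$. Moreover $\mathbf X_{\mathcal G}\cong\mathbf X_{\overline{\mathcal G}}$.*
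2. *An endomorphism is isomorphic to $\mathbf X_{\mathcal G}$ if and only if it is ergodic, countable-to-one and tvwB over its pair $(\mathbf K,m)$, and this pair is isomorphic to that of $\mathbf X_{\mathcal G}$.*
3. *$\mathbf X_{\mathcal G}\cong\mathbf X_{\mathcal G'}$ if and only if $\overline{\mathcal G}$ and $\overline{\mathcal G'}$ are isomorphic weighted graphs.*

Theorem C proves the extension proposed in Jong's Remark 5.2.3. Theorems D and E(2) answer his Problem 2. Theorem E(3) completes the classifications of [AMT] and [Ru]. Jong's Problem 3, on $k$-to-one factor maps, is not treated here.

**Sources of ideas.** The use of Baire category follows Burton and Rothstein, as in [HR, J], although we apply it to innovations rather than joinings. Definition 2 and Theorem B are time-averaged analogues of Vershik's criteria and of I-cosiness [V, ES]. The use of Birkhoff's theorem in §4 follows [HR, J]. Theorem C is a one-sided analogue of [Rud]. Types correspond to the vertices of the minimal graph of [AMT], and the core extends the partition $\beta$ of [Ru]. The relation $\approx$ is a probabilistic relative of the stability relation in road colouring (see [Ma]). The main new device is Lemma 3, which replaces the copying lemma.

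## 2. Innovations and clocks

**Lemma 1.**

(a) *Let $\xi$ be an innovation. A function $\eta$ is an innovation if and only if there are Borel maps $\sigma,\sigma'$ with $\eta=\sigma(P,\xi)$ such that, for almost every value $p=(z,\dots)$ of $P$,*
$$\sigma(p,\cdot)\text{ preserves }\kappa_z,\qquad \sigma'(p,\sigma(p,u))=u\ \text{ for }\kappa_z\text{-a.e. }u. \tag{2}$$

(b) *If $(\xi_s)$ is a finite family of innovations and $\tau$ is a predictable index, then $\xi_\tau(x):=\xi_{\tau(x)}(x)$ is an innovation.*

(c) *Let $F\subset\mathbb N^d$ be finite and let $\xi_v$, $v\in F$, satisfy (I1). Given $\mathcal O_0$, the variables $\xi_v(X_v)$ are independent with laws $\kappa_{Z_v}$. In particular $\Phi_\xi:\mathbf X\to\mathbf Y$ is a factor map whenever $\xi$ satisfies (I1).*

(d) *The functions satisfying (I1) form a closed subset of $L^1(\mu)$. On this set, $\xi\mapsto H\circ\Phi_\xi$ is $L^1$-continuous for each $H\in L^1(Y)$.*

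*Proof.* (a) If $\eta$ is an innovation, (I2) gives $\eta=\sigma(P,\xi)$ and $\xi=\sigma'(P,\eta)$. Both functions have law $\kappa_z$ given $P=p$, which gives (2). Conversely, (2) gives (I2) directly, and it gives (I1) because $P(X_0)$ is $\mathcal O_0$-measurable. Part (b) follows from (a).

(c) List $F$ in order of nondecreasing $|v|$. The $\sigma$-algebra $\mathcal O_v$ contains $\mathcal O_0$, and all variables listed before $v$ are $\mathcal O_v$-measurable. Apply (I1) at each site.

(d) Condition (I1) can be tested on continuous functions of $\xi$, so it is closed. Continuity is clear when $H$ is a bounded function of $z$ times a continuous function of finitely many $u_w$. Such functions span a dense subspace, and every $\Phi_\xi$ preserves measure. ∎

If almost every $\kappa_z$ is a point mass, the only possible innovation is a function of $\pi$. Each condition in Theorem A then says that $\pi$ is an isomorphism, and in Theorem C the group must be trivial. **In the proofs of Theorems A and C we therefore assume that $\kappa_z$ is not almost surely a point mass.**

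Identify $Q_N$ with $(\mathbb Z/N)^d$. An *$(N,\delta)$-clock* on a system is a measurable map $\tau$ to $Q_N$ with $\mu\{\tau\circ T^{e_i}\ne\tau-e_i\}<\delta$ for every $i$. Such a clock satisfies, for $w\in\mathbb N^d$ and $F\subset Q_N$,
$$\mu\{\tau\circ T^w\ne\tau-w\}\le|w|\delta,\qquad \big|\mu\{\tau\in F\}-N^{-d}\#F\big|\le dN\delta . \tag{3}$$
The second inequality follows by averaging the first over $w\in Q_N$.

Call a function on $Y$ *local* if it depends only on $z$ and on finitely many $u_w$ with $w\ne0$. If $\theta$ is local, then $\theta\circ\Phi_\xi$ is predictable.

**Lemma 2.** *For all $N$ and $\delta>0$, the system $\mathbf Y$ has a local $(N,\delta)$-clock.*

*Proof.* The natural extension of $\mathbf Y$ is a field $(Z_v,U_v)_{v\in\mathbb Z^d}$, with the $U_v$ independent given $(Z_v)$. We first show that its shift action is free.

By ergodicity of $\mathbf Z$ there is $c<1$ such that, almost surely, all atoms of $\kappa_{Z_v}$ have mass at most $c$ for infinitely many $v$. Given $(Z_v)$ and $w\ne0$, choose infinitely many disjoint pairs $\{v,v+w\}$ with such $v$. The events $U_v=U_{v+w}$ are conditionally independent, each of probability at most $c$. So almost surely $w$ is not a period.

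The Rokhlin lemma for free $\mathbb Z^d$-actions [C, KW] gives, for every $M$, a set whose translates by $Q_M$ are disjoint and cover as nearly all of the space as we wish. For large $M$, the position in this tower modulo $N$ is an $(N,\delta/2)$-clock on the natural extension. Approximate it, off a set of measure less than $\delta/4$, by a function of finitely many $(Z_v,U_v)$. Then translate this function so that all these $v$ have negative coordinates. Translation preserves the clock property, and the result is local. ∎

We will switch between innovations according to a clock. The next lemma arranges that the clock can be read back from the resulting process.

**Lemma 3.** *Let $\xi_s$, $s\in Q_N$, be innovations, let $\theta:Y\to Q_N$ be local, and let $\delta>0$. There is a predictable $\tau:X\to Q_N$ such that the innovation $\eta=\xi_\tau$ satisfies*
$$\mu\{\tau\ne\theta\circ\Phi_\eta\}<\delta .$$

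*Proof.* Suppose $\theta$ depends only on $z$ and $(u_w)_{w\in Q_L\setminus\{0\}}$. Take $M>L$, and call $t\in Q_M$ *interior* if all its coordinates are at least $L$. Define predictable maps $\tau_t:X\to Q_N$ by induction on $|t|$. If $t$ is not interior, put $\tau_t=0$. If $t$ is interior, put
$$\tau_t(x)=\theta\Big(\pi x,\big(\xi_{\tau_{t-w}}(T^wx)\big)_{w\in Q_L\setminus\{0\}}\Big).$$

Pulling back a clock from Lemma 2 by $\Phi_{\xi_0}$ gives a predictable $(M,\delta')$-clock $\Theta$ on $X$. Set $\tau(x)=\tau_{\Theta(x)}(x)$.

Suppose that $t=\Theta(x)$ is interior and that $\Theta(T^wx)=t-w$ for all $w\in Q_L$. Then $\eta(T^wx)=\xi_{\tau_{t-w}}(T^wx)$ for these $w$, so $\tau(x)=\theta(\Phi_\eta x)$. By (3), this event has measure greater than $1-\delta$ if we choose $M$ large and then $\delta'$ small. ∎

## 3. Proof of Theorem A

Clearly condition 3 implies condition 1. For $1\Rightarrow2$, take $\xi_s=u_0$. Approximate $f$ by a function of $z$ and $(u_w)_{w\in Q_L}$, and take $N$ much larger than $L$.

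For the rest of this section assume that $\mathbf X$ is tvwB. We first show that the innovations in (1) can be taken close, on average, to any prescribed innovation.

**Lemma 4.** *Let $\xi$ be an innovation, $f:X\to[0,1]$ measurable and $\varepsilon>0$. There are $N$, innovations $\xi_s$ and $[0,1]$-valued functions $h_s$ such that*
$$\Delta_s(x)=|\xi_s(x)-\xi(x)|+\Big|f(x)-h_s\big(\pi x,(\xi_r(T^{s-r}x))_{0\le r\le s}\big)\Big|$$
*satisfies $N^{-d}\sum_{s\in Q_N}\int\Delta_s\,d\mu<\varepsilon$.*

*Proof.* Apply Definition 2 to $(f,\xi)$ with $\varepsilon/2$. This gives innovations $\zeta_s$, and functions $h'_s$ and $k_s$ approximating $f$ and $\xi$ respectively. Put
$$R_s(x)=\big(\pi x,(\zeta_r(T^{s-r}x))_{0\le r\le s,\ r\ne s}\big),$$
which is predictable. By Lemma 1(a), write $\xi=\sigma_s(P,\zeta_s)$ with $\sigma_s,\sigma'_s$ satisfying (2).

We resample $P$ given $R_s$. Choose a Borel map $\beta_s$ such that, for $\omega$ uniform on $[0,1]$, the variable $\beta_s(R,\omega)$ has the conditional law of $P$ given $R_s=R$. The conditional law of $\zeta_s$ given $P$ is $\kappa_{\pi x}$, which depends only on $R_s$. Hence, under $\mu\times\mathrm{Leb}$,
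$$(R_s,\beta_s(R_s,\omega),\zeta_s)\quad\text{has the same law as}\quad(R_s,P,\zeta_s). \tag{4}$$

Put $\xi_s^\omega=\sigma_s(\beta_s(R_s,\omega),\zeta_s)$. By (4) and Lemma 1(a), for almost every $\omega$ this is an innovation, and
$$\zeta_s=\sigma'_s(\beta_s(R_s,\omega),\xi_s^\omega). \tag{5}$$
Again by (4),
$$\int_0^1\|\xi_s^\omega-k_s(R_s,\zeta_s)\|_1\,d\omega=\|\xi-k_s(R_s,\zeta_s)\|_1.$$
So we can fix $\omega$ such that $\xi_s=\xi_s^\omega$ is an innovation, satisfies (5), and has
$$\|\xi_s-\xi\|_1\le2\|\xi-k_s(R_s,\zeta_s)\|_1 .$$

By (5) and induction on $|s|$, the variable $\zeta_s(X_s)$ is a function of $Z_s$ and $(\xi_r(X_r))_{0\le r\le s}$. Thus $h'_s(R_s,\zeta_s)$ can be rewritten in the required form $h_s$. ∎

**Lemma 5.** *If $f$ is bounded and $f\circ T^w=f$ for some $w\in\mathbb N^d\setminus\{0\}$, then $f$ is a function of $\pi$.*

*Proof.* We may assume $0\le f\le1$. In (1), some term $s$ is less than $\varepsilon$. The variable $f(X_s)$ is $\mathcal O_0$-measurable, since it equals $f(X_{s-jw})$ for all $j\geq 0$. By Lemma 1(c), the conditional expectation given $\mathcal O_0$ of its approximant is a function of $Z_s$. So $f$ is within $\varepsilon$ in $L^1$ of a function of $\pi$, for every $\varepsilon$. ∎

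**The density step.** Fix an innovation $\xi$, a measurable $f:X\to[0,1]$ and $\varepsilon>0$. We construct an innovation $\eta$ and a function $H:Y\to[0,1]$ with
$$\|\eta-\xi\|_1+\|f-H\circ\Phi_\eta\|_1<8\varepsilon. \tag{6}$$

Take $N,\xi_s,h_s,\Delta_s$ from Lemma 4, and note that $0\le\Delta_s\le2$. By the mean ergodic theorem, the averages
$$A_s=K^{-d}\sum_{k\in Q_K}\Delta_s\circ T^{Nk}$$
converge in $L^1$ as $K\to\infty$ to a function invariant under each $T^{Ne_i}$. By Lemma 5 this limit has the form $\bar\Delta_s\circ\pi$. Make the following choices in order.

1. Fix $K$ with $\sum_s\|A_s-\bar\Delta_s\circ\pi\|_1<\varepsilon$.
2. By (3), fix $\delta<\varepsilon$ such that, for every $(N,3\delta)$-clock $\tau$, the set
$$\Omega_\tau=\{x:\tau(T^wx)=\tau(x)-w\text{ for all }w\in Q_{NK}\}$$
has measure greater than $1-\varepsilon$.
3. Take a local $(N,\delta)$-clock $\theta$ on $Y$. The average over $c\in Q_N$ of $\int_Y\bar\Delta_{\theta(z,u)+c}(z)$ equals $N^{-d}\sum_s\int\Delta_s\,d\mu$. After adding a constant to $\theta$, we may therefore assume $\int_Y\bar\Delta_{\theta(z,u)}(z)<\varepsilon$.
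4. Take $\tau$ and $\eta=\xi_\tau$ from Lemma 3.

Since $\Phi_\eta$ is a factor map, $\theta\circ\Phi_\eta$ is an $(N,\delta)$-clock. Hence $\tau$ is an $(N,3\delta)$-clock. On $\Omega_\tau$ we have $\tau\circ T^{Nk}=\tau$ for $k\in Q_K$. Invariance of $\mu$ now gives
$$\begin{aligned}
\int\Delta_{\tau(x)}(x)\,d\mu
&\le\int A_{\tau(x)}(x)\,d\mu+2\varepsilon
\le\int\bar\Delta_{\tau(x)}(\pi x)\,d\mu+3\varepsilon\\
&\le\int_Y\bar\Delta_{\theta(z,u)}(z)+2\delta+3\varepsilon<6\varepsilon .
\end{aligned}$$

Define $H(z,u)=h_s(z,(u_{s-r})_{0\le r\le s})$, where $s=\theta(z,u)$. Suppose $x\in\Omega_\tau$ and $\tau(x)=\theta(\Phi_\eta x)=s$. For $0\le r\le s$ we have $\tau(T^{s-r}x)=r$, so $\eta(T^{s-r}x)=\xi_r(T^{s-r}x)$. Therefore
$$|\eta(x)-\xi(x)|+|f(x)-H(\Phi_\eta x)|=\Delta_{\tau(x)}(x).$$
The remaining points have measure less than $2\varepsilon$, and there the left side is at most $\Delta_{\tau(x)}(x)+1$. This proves (6).

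**Conclusion.** Let $\overline{\mathcal I}$ be the $L^1$-closure of the set of innovations. Its elements satisfy (I1). Choose $(f_j)$ dense in $L^1(\mu;[0,1])$. The sets
$$\{\eta\in\overline{\mathcal I}:\|f_j-H\circ\Phi_\eta\|_1<1/n\text{ for some }H\in L^1(Y)\}$$
are open by Lemma 1(d) and dense by (6). By Baire's theorem their intersection is a dense $G_\delta$ in $\overline{\mathcal I}$.

This intersection consists of the $\eta$ for which the factor map $\Phi_\eta$ generates $\mathcal B$, that is, is an isomorphism. Such an $\eta$ satisfies (I2), because $\Phi_\eta$ is a function of $(P,\eta)$. So the intersection is exactly the set of generating innovations. ∎

## 4. Proof of Theorem B, and an example

An independent complement of $T^{-1}\mathcal B$ with law $\rho$ is the same thing as an innovation $\xi$ over the one-point system. For almost every $x$, $\xi$ maps $\mu_x$ isomorphically to $\rho$. Thus $J=\rho(\{\xi\})$.

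For necessity, start two copies of $B(\rho)$ independently and give them the same new symbols.

For sufficiency we verify Definition 2. Fix $f$, $\varepsilon$ and a matching as in the theorem. Identify the atomless part of $\rho$ with an interval. Partition the alphabet into *cells*: the atoms of $\rho$, and the $2^j$ dyadic pieces of that interval. Call two cells *alike* if they are atoms of equal mass or are both dyadic pieces. Each class of alike cells is finite, and its members are isomorphic measure spaces.

Let $c_n,c'_n$ be the cells containing $\xi(X_n),\xi(X'_n)$. The point $X_n$ is a function of $X_{-1},\xi(X_0),\dots,\xi(X_n)$. So for large $j$ there are $[0,1]^k$-valued functions $F_n$ with
$$\mathbb E|f(X_n)-F_n(X_{-1},c_0,\dots,c_n)|<\varepsilon\qquad(0\le n<N).$$
Hence the cost
$$\frac1N\sum_{n=0}^{N-1}|F_n(X_{-1},c_0,\dots,c_n)-F_n(X'_{-1},c'_0,\dots,c'_n)|$$
has expectation less than $3\varepsilon$. Given the joint past, the law of $(c_n,c'_n)$ is a self-coupling of the cell distribution that pairs only alike cells.

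For fixed starting points $(x,x')$, minimize the expected cost over all such step-by-step couplings by backward induction. At each step and in each class, we minimize a linear function of a doubly stochastic matrix. By Birkhoff's theorem a permutation matrix is optimal. Choosing the first optimal permutation makes the choice measurable in $(x,x')$.

The starting points are independent, so we can fix $x'$ for which the optimal cost, averaged over $x$, is less than $3\varepsilon$. The optimal permutation at step $n$ is now a function of $X_{-1},c_0,\dots,c_{n-1}$, hence of $X_{n-1}$. Realize it as an automorphism of $\rho$, using fixed isomorphisms between alike cells, and apply it to $\xi(X_n)$. By Lemma 1(a) the result is $\xi_n(X_n)$ for an innovation $\xi_n$.

Let $h_n$ be $F_n(x',\cdot)$ evaluated at the cells of $\xi_0(X_0),\dots,\xi_n(X_n)$. Then (1) holds with $4\varepsilon$, and Theorem A applies. ∎

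The following example shows how to check the criterion for commuting maps. For related results see [Mi, Le] (toral endomorphisms) and [LL] (lopsided polynomials).

**Example.** *Let $g\in\mathbb Z[t_1,\dots,t_d]$ have no zero in the closed unit polydisc, and put $q=|g(0)|$. Let $y$ be Haar distributed on $\{y\in(\mathbb R/\mathbb Z)^{\mathbb Z^d}:g*y=0\}$. Then the $\mathbb N^d$-system with natural extension $X_v=(y_{v-w})_{w\in\mathbb N^d}$ is isomorphic to the uniform one-sided Bernoulli shift on $q$ symbols.*

*Proof.* The Taylor coefficients $c$ of $1/g$ are summable. A tilde denotes the lift to $[0,1)$. Put $\xi(X_0)=\lfloor q\tilde y_0\rfloor/q$. Since $qy_0$ is predictable, (I2) holds. Translation by $c$ modulo $1$ preserves Haar measure, fixes $y_v$ for $v\not\ge0$, and adds $\pm1/q$ to $y_0$. This gives (I1).

Define a real field $a$ by $a_v=\tilde y_v$ for $v\not\ge0$, and by the recursion $(g*a)_v=0$ for $v\ge0$. Put $y'=y-a$ modulo $1$, and $\xi_s(X_s)=\lfloor q\tilde y'_s\rfloor/q$ for $s\ge0$. This is a predictable cyclic permutation of $\xi(X_s)$, so $\xi_s$ is an innovation. The field $y'$ vanishes off $\mathbb N^d$ and satisfies the recursion on $\mathbb N^d$. Hence $y'_s$ is determined by $(\xi_r(X_r))_{0\le r\le s}$.

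The field $b=g*(a1_{\mathbb N^d})$ is bounded by $\|g\|_1$ and supported on $\{v\ge0:\min_i v_i<\deg g\}$. Since $a1_{\mathbb N^d}=c*b$, we have $a_s\to0$ uniformly as $\min_i s_i\to\infty$. This proves (1) for continuous functions of finitely many coordinates, which are dense in $L^1$. Apply Theorem A. ∎

## 5. Proof of Theorem C

Fix a bi-invariant metric $d_G\le1$ on $G$. Let $\Gamma$ be the group of maps
$$\gamma=(\Phi,b):(y,g)\mapsto(\Phi y,b(y)g),$$
where $\Phi$ is an automorphism of $\mathbf Y$ over $\mathbf Z$ and $b:Y\to G$ is measurable. These are the automorphisms of the measure space $Y\times G$ that commute with right translations, preserve $z$, and induce a map of $Y$ commuting with $T$. These conditions are weakly closed, so $\Gamma$ is a Polish group in the weak topology.

Conjugation of skew products gives an action of $\Gamma$ on cocycles:
$$(\gamma\phi)_v(\Phi y)=b(T^vy)\,\phi_v(y)\,b(y)^{-1}.$$
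It preserves the metric $D(\phi,\psi)=\max_i\mu\{\phi_{e_i}\ne\psi_{e_i}\}$, where $\mu$ now denotes the measure on $Y$.

Call $a:Y\to G$ a *$\delta$-section* for $\phi$ if $\mu\{a\circ T^{e_i}\ne\phi_{e_i}a\}<\delta$ for all $i$. Such sections exist for every $\delta$. Indeed, let $\Theta$ be an $(M,\delta')$-clock and put $a(y)=\phi_{\Theta(y)}(y)^{-1}$. The required identity holds wherever $\Theta\circ T^{e_i}=\Theta-e_i$ and $\Theta_i\ne0$. Now use (3), with $M$ large and $\delta'$ small.

Let $a_1,a_2$ be $\delta$-sections for $\phi,\psi$ respectively, and let $\Phi$ be any automorphism of $\mathbf Y$ over $\mathbf Z$. Substitution gives
$$D(\gamma\phi,\psi)<2\delta\qquad\text{for }\gamma=\big(\Phi,(a_2\circ\Phi)\,a_1^{-1}\big). \tag{7}$$
In particular every $\Gamma$-orbit is dense.

**Lemma 6.** *Let $\mathbf Y_\psi$ be tvwB, and let $\mathcal V$ be a neighbourhood of the identity in $\Gamma$. There is $\delta_\psi(\mathcal V)>0$ such that every cocycle $\phi$ with $D(\phi,\psi)<\delta_\psi(\mathcal V)$ satisfies $\inf_{\gamma\in\mathcal V}D(\gamma\phi,\psi)=0$.*

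*Proof.* By Lemma 1(d), $\Phi_\eta$ tends weakly to the identity as a generating innovation $\eta$ of $\mathbf Y$ tends to $u_0$. So there is $\varepsilon>0$ such that
$$(\Phi_{\eta_2}^{-1}\Phi_{\eta_1},b)\in\mathcal V \tag{8}$$
whenever $\eta_1,\eta_2$ are generating, $\|\eta_j-u_0\|_1<\varepsilon$, and $\int d_G(b,1)\,d\mu<2\varepsilon$.

*Step 1: a generator of $\mathbf Y_\psi$ near $u_0$.* In the natural extension $(Y_v,g_v)$ of $\mathbf Y_\psi$, the variable $g_{-e_1}$ is independent of the whole field $(Y_v)$. Each $g_w$ is a function of $Y_w$, $Y_{-e_1}$ and $g_{-e_1}$, as one sees by applying the cocycle down to a common lower bound of $w$ and $-e_1$. It follows that $u_0$ is an innovation of $\mathbf Y_\psi$. It also follows that $P(y,g)$ is a function of $P(y)$ and $\psi_{e_1}(y)g$.

By Theorem A there are a generating innovation $\xi$ of $\mathbf Y_\psi$, an integer $L$, and a map $H:Y\to G$ depending only on $z$ and $(u_w)_{w\in Q_L}$, such that
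$$\Delta(y,g)=|\xi(y,g)-u_0(y)|+d_G\big(g,H(\Phi_\xi(y,g))\big)$$
has integral less than $\varepsilon/4$. Choose $\delta=\delta_\psi(\mathcal V)$ so small that every $2\delta$-section $a$ for $\psi$ satisfies
$$a(T^wy)=\psi_w(y)a(y)\quad\text{for all }w\in Q_{L+1} \tag{9}$$
off a set of measure less than $\varepsilon/2$.

*Step 2: evaluating along sections.* Suppose $D(\phi,\psi)<\delta$. Take any $\delta'<\delta$, and $\delta'$-sections $a_1$ for $\phi$ and $a_2$ for $\psi$. Both are $2\delta$-sections for $\psi$. For $k\in G$ and $j=1,2$, put
$$\tilde a_j(y)=\psi_{e_1}(y)^{-1}a_j(T^{e_1}y),\qquad \eta_j(y)=\xi(y,\tilde a_j(y)k).$$
Then $P(y,\tilde a_j(y)k)$ is a function of $P(y)$ and $k$. If $k$ is Haar distributed, $(y,\tilde a_j(y)k)$ has law $\mu\times\mathrm{Haar}$. Write $\xi=\sigma(P,u_0)$. Lemma 1(a) and Fubini's theorem then show that $\eta_j$ is an innovation of $\mathbf Y$ for almost every $k$.

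Fix one $k$ for which this holds for both $j$ and
$$\sum_{j=1,2}\int\Delta(y,\tilde a_j(y)k)\,d\mu<\varepsilon/2 .$$
Where (9) holds for $a_j$, we have $\tilde a_j(T^wy)=\psi_w(y)a_j(y)$ for all $w\in Q_L$. At such points $\tilde a_j(y)=a_j(y)$ and $H(\Phi_{\eta_j}y)=H(\Phi_\xi(y,a_j(y)k))$. Therefore
$$\|\eta_j-u_0\|_1+\int d_G(a_jk,H\circ\Phi_{\eta_j})\,d\mu<\varepsilon\qquad(j=1,2). \tag{10}$$

*Step 3.* By Theorem A for $\mathbf Y$ and Lemma 1(d), we can replace the $\eta_j$ by generating innovations while keeping (10). Put $\Phi=\Phi_{\eta_2}^{-1}\Phi_{\eta_1}$. By (10), both $a_1k$ and $(a_2\circ\Phi)k$ are within mean distance $\varepsilon$ of $H\circ\Phi_{\eta_1}$. Hence $b=(a_2\circ\Phi)a_1^{-1}$ satisfies $\int d_G(b,1)\,d\mu<2\varepsilon$.

By (8), $\gamma=(\Phi,b)$ lies in $\mathcal V$. By (7), $D(\gamma\phi,\psi)<2\delta'$, and $\delta'$ was arbitrary. ∎

We finish by a standard back-and-forth argument. Let $d_\Gamma$ be a complete compatible metric on $\Gamma$. We construct $\alpha_n,\beta_n\in\Gamma$, and write
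$$\mathcal V_n=\{\gamma:d_\Gamma(\gamma\alpha_n,\alpha_n)<2^{-n}\},\qquad \mathcal W_n=\{\gamma:d_\Gamma(\beta_n\gamma^{-1},\beta_n)<2^{-n}\}.$$
We require
$$D(\alpha_n\beta_n\phi,\psi)<\min\{2^{-n},\delta_\psi(\mathcal V_n)\}. \tag{11}$$

Take $\alpha_0=1$ and choose $\beta_0$ by (7). Given (11), Lemma 6 for $\psi$ yields $\alpha_{n+1}\in\mathcal V_n\alpha_n$ with
$$D(\phi,\beta_n^{-1}\alpha_{n+1}^{-1}\psi)=D(\alpha_{n+1}\beta_n\phi,\psi)<\delta_\phi(\mathcal W_n).$$
Lemma 6 for $\phi$ then yields $\beta_{n+1}\in\beta_n\mathcal W_n^{-1}$ satisfying (11) at $n+1$.

Both sequences are Cauchy, so $\gamma_n=\alpha_n\beta_n$ converges to some $\gamma\in\Gamma$. By (11), $\gamma_nT_\phi^{e_i}=T_\psi^{e_i}\gamma_n$ off a set of measure at most $2^{-n}$. Passing to the weak limit gives $\gamma T_\phi^{e_i}=T_\psi^{e_i}\gamma$ for all $i$. ∎

**Remark.** For $d=1$ it follows that any two free measure-preserving $G$-actions commuting with $B(\rho)$ are conjugate by an automorphism of $B(\rho)$. This is the form of [J, Theorem 5.1.1]. Indeed, a measurable cross-section represents such a system as a $G$-extension of its quotient. The quotient map is an isomorphism on each space of preimages. So the quotient has an independent complement with law $\rho$, and matchings project to matchings. By Theorem B the quotient is $B(\rho)$, and Theorem C applies.

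## 6. Proofs of Theorems D and E

Now $d=1$, and $\mathbf X$ is ergodic and countable-to-one. Put $L_n=\ell(X_n)$.

By induction, $t_n$ is a function of $t_{n+1}$. Hence $t(x)$ determines, and is determined by, the law of $\ell$ under $\mu_x$. This has two consequences. First, the law of $(L_1,L_2,\dots)$ given $X_0$ depends only on $t(X_0)$. Second,
$$m(x)=\mu_{Tx}\{\ell=\ell(x)\}/J(x)$$
is finite and is a function of $t(Tx)$ and $\ell(x)$. Thus $m$ is $\mathcal M$-measurable.

**Lemma 7.** *Let $\mathbf Z$ be a factor whose $\sigma$-algebra satisfies $\mathcal M\subset\mathcal Z\subset\mathcal K$. Number the atoms of $\mu_{Tx}$ with label $\ell(x)$ measurably by $1,\dots,m(x)$, and let $\xi(x)$ be the number of $x$. Then $\xi$ is an innovation over $(\mathbf Z,m)$.*

*Proof.* The triple $(Tx,\ell(x),\xi(x))$ determines $x$, which gives (I2). The inclusions $\mathcal M\subset\mathcal Z\subset\mathcal K$ give $\mathcal O_0=\sigma(X_{-1},L_0,L_1,\dots)$. The law of $(L_1,L_2,\dots)$ given $X_0$ depends only on $L_0$. So the law of $X_0$ given $\mathcal O_0$ equals its law given $(X_{-1},L_0)$. This law is uniform on the atoms of $\mu_{X_{-1}}$ with label $L_0$. ∎

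**Proof of Theorem D.** The pair $(\mathbf K,m)$ is defined intrinsically, so it is an isomorphism invariant. If $\mathbf X$ is tvwB over it, Theorem A gives $\mathbf X\cong B(\mathbf K,m)$. ∎

Now let $\mathbf X=\mathbf X_{\mathcal G}$, with stationary edge process $(E_n)$ and vertex process $V_n=E_n^+$. Vertices of the same type have the same number of outgoing edges with each label. If $v\approx w$, the first labels from $v$ and $w$ have the same law, so $t(v)=t(w)$.

**Lemma 8.** *If $v\approx w$, and $e,e'$ are equally labelled edges leaving $v,w$ respectively, then $e^+\approx e'^+$.*

*Proof.* For a label $a$ available at $v$, let $\nu^n_{v,a}$ be the average of $\nu^n_{e^+}$ over the edges $e$ with label $a$ leaving $v$.

Let $q_n$ be the conditional law of $V_0$ given $(X_{-n},L_{-n+1},\dots,L_0)$. These $\sigma$-algebras decrease with $n$. Reverse martingale convergence and Scheffé's lemma give $\mathbb E\|q_{n+1}-q_n\|_1\to0$.

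On the event $E_{-n}=e$, the laws $q_n$ and $q_{n+1}$ are obtained by conditioning $\nu^n_{e^+}$ and $\nu^n_{e^-,\ell(e)}$ on the label word $(L_{-n+1},\dots,L_0)$. These two measures have the same label marginal, which is the law of that word given $E_{-n}=e$. Consequently
$$\mathbb E\|q_{n+1}-q_n\|_1=\sum_e\mathbb P(E_0=e)\,\|\nu^n_{e^+}-\nu^n_{e^-,\ell(e)}\|_1 .$$
Every edge has positive probability, so
$$\|\nu^n_{e^+}-\nu^n_{e^-,\ell(e)}\|_1\to0\quad\text{for every edge }e. \tag{12}$$

If $v\approx w$, splitting according to the first label gives
$$\|\nu_v^{n+1}-\nu_w^{n+1}\|_1=\sum_a\mathbb P(L_1=a\mid V_0=v)\,\|\nu^n_{v,a}-\nu^n_{w,a}\|_1 .$$
Thus $\|\nu^n_{v,a}-\nu^n_{w,a}\|_1\to0$ for each available $a$. Combine this with (12). ∎

So $\overline{\mathcal G}$ is well defined, and a class $c$ together with an available label $a$ determines the next class, written $c\cdot a$. Put $C_n=[V_n]$, so that $C_n=C_{n-1}\cdot L_n$. Let $\mathbf Z$ be the factor generated by $(C_n,L_n)_{n\le0}$. The recursion gives $\mathcal Z\subset\mathcal M\vee T^{-n}\mathcal B$ for every $n$. Hence $\mathcal M\subset\mathcal Z\subset\mathcal K$.

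At each vertex, number the outgoing edges of each label. By Lemma 7, the number of the last edge is an innovation over $(\mathbf Z,m)$.

**Proof of E(1) and E(2).** We show that $\mathbf X_{\mathcal G}$ is tvwB over $(\mathbf Z,m)$.

Let $v\approx w$ be distinct. For some $n$ the measures $\nu_v^n$ and $\nu_w^n$ are not mutually singular. So there are equally labelled paths from $v$ and $w$ to a common vertex; choose a shortest such pair. Let $b_{v,w}$ be a label-preserving bijection from the edges leaving $v$ to those leaving $w$ that matches the first edges of this pair. Let $b_{v,v}$ be the identity.

Fix a representative of each class, and let $W_{-1}$ be the representative of $C_{-1}$. For $s\ge0$ define a second walk by
$$E'_s=b_{V_{s-1},W_{s-1}}(E_s),\qquad W_s=(E'_s)^+ .$$
By Lemma 8, $V_s\approx W_s$ throughout, so the definition makes sense.

The pair $(V_s,W_s)$ is a Markov chain. Its diagonal is absorbing. The diagonal is also accessible from every state, because the length of a shortest merging pair decreases with positive probability at each step. Thus every off-diagonal state is transient, and its probability at time $s$ tends to zero.

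Each coordinate is a positive recurrent walk on $\mathcal G$, since the maps $b_{v,w}$ preserve weights. So the laws of $(V_s,W_s)$ are tight. It follows that
$$\mathbb P(V_s\ne W_s)\to0. \tag{13}$$

Let $\xi_s(X_s)$ be the number of $E'_s$. Since $W_{s-1}$ is a function of $X_{s-1}$, this is a predictable permutation of the number of $E_s$. So $\xi_s$ is an innovation. The edges $E'_0,\dots,E'_s$ are determined by $Z_s$ and $\xi_0(X_0),\dots,\xi_s(X_s)$. Once the walks meet, their edges agree. Hence (13) gives (1) for every $f$ depending on finitely many edges, and by density for every $f$.

Theorem A now gives $\mathbf X_{\mathcal G}\cong B(\mathbf Z,m)$ over $\mathbf Z$. A class, a label and a number specify an edge of $\overline{\mathcal G}$, so $B(\mathbf Z,m)\cong\mathbf X_{\overline{\mathcal G}}$. In $B(\mathbf Z,m)$, Kolmogorov's zero–one law conditional on $z$ gives $\bigcap_n(\mathcal Z\vee T^{-n}\mathcal B)=\mathcal Z$. Therefore $\mathcal K\subset\mathcal Z$, and $\mathbf Z$ is the core.

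This proves E(1), and E(2) follows from Theorem D. ∎

**Proof of E(3).** Isomorphic reduced graphs give isomorphic shifts, by E(1).

Conversely, identify $\mathbf X_{\mathcal G}$ and $\mathbf X_{\mathcal G'}$ by an isomorphism. The labels $L_n$ and the core are intrinsic, so they agree. We have two class processes $C_n$ and $C'_n$. Let
$$\mathcal R=\{(c,c'):\mathbb P(C_0=c,\ C'_0=c')>0\}.$$
This relation projects onto both sets of classes. Related classes have the same type. If $(c,c')\in\mathcal R$, then $(c\cdot a,c'\cdot a)\in\mathcal R$ for every available label $a$. It therefore suffices to prove that $\mathcal R$ is the graph of a bijection.

By E(1), $C'_0$ is measurable with respect to the core, and the $\sigma$-algebras $\sigma(C_{-n},L_{-n+1},\dots,L_0)$ increase to the core. By martingale convergence and stationarity, there are functions $F_n$ with
$$\mathbb P\big(C'_n\ne F_n(C_0,L_1,\dots,L_n)\big)\to0. \tag{14}$$

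Suppose $(c,c')$ and $(c,c'')$ both lie in $\mathcal R$. Conditional on either value of $(C_0,C'_0)$, the sequence $(L_1,L_2,\dots)$ has the same law $\lambda$, determined by the type of $c$. Conditioning (14) on each of these two events gives
$$\varepsilon_n:=\lambda\{c'\cdot L_1\cdots L_n\ne c''\cdot L_1\cdots L_n\}\to0 .$$

Take $v\in c'$ and $w\in c''$. Couple walks $V',W'$ on $\mathcal G'$ from $v$ and $w$ so that their first $n$ labels agree. This is possible because $v$ and $w$ have the same type. Then $V'_n\approx W'_n$ with probability $1-\varepsilon_n$. By the Markov property and dominated convergence,
$$\limsup_{k\to\infty}\|\nu_v^{n+k}-\nu_w^{n+k}\|_1\le\limsup_{k\to\infty}\mathbb E\|\nu^k_{V'_n}-\nu^k_{W'_n}\|_1\le2\varepsilon_n .$$
Letting $n\to\infty$ gives $v\approx w$, so $c'=c''$.

By symmetry, $\mathcal R$ is the graph of a bijection. It preserves types and labelled transitions, so it yields a weight-preserving isomorphism $\overline{\mathcal G}\to\overline{\mathcal G'}$. ∎
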